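\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\renewcommand{\H}{\mathcal H}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\si}{\Sigma_\infty}
\newcommand{\li}{\ell_\infty}
\newcommand{\ti}{t_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{A short proof of the characterisation of\\ tangent conics in $\PG(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

AMS code: 51E20.

Keywords: Bruck-Bose representation, conics, regular spreads, hyperbolic quadrics

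\begin{abstract}
For odd $q\ge7$, Barwick and Jackson characterised the sets of $q^2$ affine
points of $\PG(4,q)$ that represent a conic of $\PG(2,q^2)$ tangent to the line
at infinity. We give a short elementary proof of their theorem. A counting
argument shows that the set projects onto a hyperbolic paraboloid from several
points at infinity, and two of these projections give coordinates in which the
set is the graph of the squaring map on $\GF(q^2)$. The proof needs fewer
hypotheses than the original, and also covers the case $q=5$.
\end{abstract}

\section{Introduction}

We first recall the construction of translation planes due to Andr\'e
\cite{andre} and to Bruck and Bose \cite{bb64,bb66}. Fix a hyperplane $\si$ of
$\PG(4,q)$. A point, line or plane is {\em affine} if it does not lie in $\si$,
and the points of $\si$ are {\em infinite}. A {\em spread} $\S$ of $\si$ is a
partition of $\si$ into $q^2+1$ lines. Taking the affine points as points, and
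the affine planes through members of $\S$ as lines, gives an affine plane of
order $q^2$. Its projective completion is denoted $\P(\S)$, and the members of
$\S$ serve as the points of its line at infinity $\li$. Regular spreads are
exactly those that give $\PG(2,q^2)$.

Let $q$ be odd. A non-degenerate conic of $\PG(2,q^2)$ tangent to $\li$ is
represented by $q^2$ affine points of $\PG(4,q)$. Barwick and Jackson
\cite{BJ} showed that such a set has the three properties listed below. (A
{\em $k$-arc} is a set of $k$ points of a plane, no three collinear.) Their main
result is the converse, which we prove in the following form.

\begin{theorem}\label{main}
Let $q\ge5$ be odd, and let $\C$ be a set of $q^2$ affine points of $\PG(4,q)$,
the $\C$-points. Assume that there is a family of affine planes, the
$\C$-planes, such that:
\begin{itemize}
\item[{\rm (A1)}] the $\C$-points in any $\C$-plane form a $q$-arc;
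\item[{\rm (A2)}] any two distinct $\C$-points are in a unique $\C$-plane;
\item[{\rm (A3)}] an affine point outside $\C$ is on either no $\C$-plane or
exactly two.
\end{itemize}
Then exactly one spread $\S$ of $\si$ makes $\C$ a $q^2$-arc of $\P(\S)$. This
spread is regular, and adding one point of $\li$ to $\C$ gives a non-degenerate
conic of $\P(\S)\cong\PG(2,q^2)$.
\end{theorem}

This contains \cite[Theorem 1.2]{BJ}, where it is further assumed that $q\ge7$
and that every plane with more than four $\C$-points is a $\C$-plane. The case
$q=5$ is left open there. For even $q$, a companion result on translation ovals
appears in \cite{BJeven}, and was generalised by D'haeseleer and Van de Voorde
\cite{DV}.

The proof in \cite{BJ}, which is the only earlier one that we know, builds the
spread from tangent lines to conics and then shows that it is regular. It relies
on the completion of $q$-arcs to conics, Segre's theorem on ovals, the
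Barlotti-Panella theorem on ovoids, and the Klein correspondence. We need none
of these. Apart from elementary facts about finite fields and affine planes, we
use only that three mutually skew lines of $\PG(3,q)$ lie in a regulus of a
hyperbolic quadric, whose opposite regulus consists of their transversals (see
\cite[Chapter 15]{hirs}).

Several ideas come from \cite{BJ}, although no result of that paper is assumed.
These are the affine plane formed by the $\C$-planes, the study of how one
$\C$-plane is covered by the others, the projection onto a hyperbolic quadric,
and the last step of the uniqueness proof. The saving comes from two changes.
Firstly, Lemma~\ref{solid}, which in \cite{BJ} is a consequence of a long
analysis of how $\C$-planes meet, has a direct counting proof; once it is
available, that analysis becomes short. Secondly, two hyperbolic quadrics already
determine equations for $\C$, so the spread can simply be written down. The
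uniqueness assertion is closely related to a theorem of Korchm\'aros
\cite{korch} on parabolas that remain arcs in other translation planes, see also
\cite[Theorem 6.1]{BKNS}. We prove it directly.

The argument is arranged as follows. Lemma~\ref{neighbours} describes how
$\C$-planes meet, and Lemma~\ref{project} gives the projections. In
Theorem~\ref{normal} we find equations for $\C$, from which
Corollary~\ref{conic} reads off the spread and the conic.
Theorem~\ref{unique} rules out all other spreads.

\section{Proof of Theorem~\ref{main}}

\subsection{How $\C$-planes meet}

Throughout, $q$ and $\C$ are as in Theorem~\ref{main}. By (A1) and (A2), the
$\C$-points and $\C$-planes form a $2$-$(q^2,q,1)$ design, that is, an affine
plane $\A$ of order $q$. The word {\em parallel} always refers to $\A$. Thus the
$q^2+q$ $\C$-planes fall into $q+1$ parallel classes, and two distinct
$\C$-planes share no $\C$-point if they are parallel, and exactly one otherwise.
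By (A1), a $\C$-plane is spanned by any three of its $\C$-points. A line with
exactly $k$ $\C$-points is called a {\em $k$-secant}.

\begin{lemma}\label{solid}
If a $3$-space contains two $\C$-planes, then each of its $\C$-points lies in
one of them.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a $3$-space. By (A3), the $\C$-planes together contain
$\frac12(q^2+q)(q^2-q)>q^3$ affine points outside $\C$. So they do not all lie in
$\Sigma$, and there is a $\C$-point $P\notin\Sigma$. Each of the $q+1$
$\C$-planes through $P$ has at most two $\C$-points in $\Sigma$, hence
$|\Sigma\cap\C|\le 2(q+1)$.

Suppose that $\Sigma$ contains two $\C$-planes $\alpha,\beta$ and a $\C$-point
$B$ on neither. Among the $\C$-planes through $B$, discard those parallel to
$\alpha$ or $\beta$, and the one through the common $\C$-point of $\alpha$ and
$\beta$ if there is such a point. At least $q-2$ remain. Each of them has three
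$\C$-points in $\Sigma$, and so lies in $\Sigma$. Therefore
$|\Sigma\cap\C|\ge1+(q-2)(q-1)$, which exceeds $2(q+1)$ as $q\ge5$.
\end{proof}

\begin{defn}
Two $\C$-planes are {\em neighbours} if they meet in a line, or equivalently,
if they span a $3$-space.
\end{defn}

\begin{lemma}\label{neighbours}
The neighbours of a $\C$-plane $\pi$ form a parallel class. They meet $\pi$ in
$q$ distinct $1$-secants, which pass through a common infinite point
$\pi_\infty$.
\end{lemma}

\begin{proof}
If two neighbours of $\pi$ shared a $\C$-point $B\notin\pi$, then the $3$-space
$\langle\pi,B\rangle$ would contain three $\C$-planes, contrary to
Lemma~\ref{solid}. So:
\begin{center}
$(*)$\quad two neighbours of $\pi$ have no common $\C$-point outside $\pi$.
\end{center}
Let $U$ be the set of $q^2-q$ affine points of $\pi$ that are not in $\C$. By
(A3), the other $\C$-planes partition $U$. One that is not parallel to $\pi$
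contains $q-1$ points of $U$ if it is a neighbour of $\pi$ (it then meets $\pi$
in a $1$-secant), and none otherwise. Each of the $q-1$ that are parallel to
$\pi$ contains at most $q$ points of $U$ if it is a neighbour, and at most one
otherwise.

We first show that $\pi$ has at least $q-1$ neighbours, none parallel to $\pi$.
If the planes parallel to $\pi$ covered $U$, they would partition it into the
affine parts of $q-1$ lines. The remaining $q$ affine points of $\pi$ would then
be collinear, contradicting (A1). So $\pi$ has a neighbour that is not parallel
to it. This neighbour shares a $\C$-point with every plane parallel to $\pi$, so
by $(*)$ no such plane is a neighbour of $\pi$. These planes therefore cover at
most $q-1$ points of $U$. This leaves at least $(q-1)^2$ points, and so requires
at least $q-1$ neighbours.

Next we show that the neighbours are mutually parallel. They meet $\pi$ in
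$1$-secants, which are distinct by (A3). Suppose that two neighbours
$\alpha,\beta$ share a $\C$-point $A$. Then $A\in\pi$ by $(*)$. A point of a
$q$-arc lies on only two $1$-secants in its plane, so a third neighbour does not
contain $A$. As $A$ is the only $\C$-point of $\pi$ in $\alpha$ or $\beta$,
$(*)$ shows that this third neighbour is parallel to both $\alpha$ and $\beta$,
which is impossible. Hence no two of our $1$-secants share a $\C$-point. By
(A3), no two share a point of $U$ either, so they all pass through one infinite
point $\pi_\infty$.

It remains to show that there are $q$ neighbours. What we have proved so far
holds for every $\C$-plane. Let $\alpha$ be a neighbour of $\pi$, and let
$\beta\ne\pi$ be a neighbour of $\alpha$. Then $\beta$ is parallel to $\pi$, and
it contains $\alpha_\infty$. Moreover $\alpha_\infty=\pi_\infty$, since both are
the infinite point of the line $\alpha\cap\pi$. As $\beta$ is not a neighbour of
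$\pi$, it meets $\pi$ only in $\pi_\infty$. So the planes parallel to $\pi$
cover fewer than $q-1$ points of $U$, and $\pi$ has more than $q-1$ neighbours.
\end{proof}

Since being neighbours is a symmetric relation, Lemma~\ref{neighbours} divides
the parallel classes into $(q+1)/2$ pairs $\{\K,\K'\}$, where two $\C$-planes are
neighbours exactly when they lie in opposite classes of a pair. The $2q$ planes
$\pi$ of a pair all have the same point $\pi_\infty$, which we call the
{\em vertex} of the pair. No other $\C$-plane contains the vertex, because it
would also share a $\C$-point with $\pi$, and so be a neighbour of $\pi$. In
particular, different pairs have different vertices.

\subsection{Defining coordinates in $\PG(4,q)$}

An {\em affine function} is a polynomial of degree at most one in the coordinates
of $\AG(4,q)=\PG(4,q)\setminus\si$. It is {\em constant in the direction}
$X\in\si$ if it is constant on one, and hence every, affine line through $X$.
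Each pair of parallel classes supplies three affine functions.

\begin{lemma}\label{project}
For each pair $\{\K,\K'\}$ there are affine functions $x,y,z$ such that:
\begin{enumerate}
\item $z=xy$ on $\C$;
\item $x$ and $y$ are constant in the direction $\gamma_\infty$, for every
$\C$-plane $\gamma$;
\item $(x,y)$ induces an isomorphism from $\A$ to $\AG(2,q)$, taking $\K$ to
the lines $x=c$ and $\K'$ to the lines $y=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Project from the vertex $T$ onto $\PG(3,q)$, taking the image of $\si$ as the
plane at infinity. Two planes of $\K$ meet only in $T$, so $\K$ projects to $q$
mutually skew lines, as does $\K'$. Each line of one family meets each line of
the other in an affine point, namely the image of a $\C$-point. Hence the two
families lie in opposite reguli of a hyperbolic quadric $\H$. The $q^2$
intersection points account for all the affine points of these lines, so the
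remaining line of each regulus lies at infinity. Thus the plane at infinity is
tangent to $\H$, and we can choose affine coordinates in which $\H$ is $z=xy$,
with the lines from $\K$ given by $x=c$ and those from $\K'$ by $y=c$. Compose
these coordinates with the projection. Then part 1 holds, $(x,y)$ maps $\C$
bijectively onto $\GF(q)^2$, and $x,y$ are constant in the direction $T$.

For part 2, we may now assume that $\gamma\notin\K\cup\K'$. Then $\gamma$ shares
one $\C$-point with each plane of $\K$, so $x$ takes $q$ distinct values on
$\gamma\cap\C$. The lines $x=c$ of $\gamma$ are therefore $1$-secants through an
infinite point $X$. By Lemma~\ref{neighbours}, the affine lines of $\gamma$
through $\gamma_\infty$ are also $1$-secants. If $X\ne\gamma_\infty$, then adding
both points to $\gamma\cap\C$ gives a $(q+2)$-arc. This is impossible for odd
$q$, as observed by Bose \cite{bose}: every line meets such an arc in zero or
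two points, so the lines through a point off the arc split it into pairs. Hence
$X=\gamma_\infty$, and the same argument applies to $y$.

By part 2, $(x,y)$ maps the $q$ $\C$-points of any $\C$-plane into, and hence
onto, a line of $\AG(2,q)$. Both $\A$ and $\AG(2,q)$ have $q^2+q$ lines, so
part 3 follows.
\end{proof}

We now combine the functions from two different pairs. Write $F=\GF(q^2)$.

\begin{theorem}\label{normal}
There is a $\GF(q)$-affine identification of $\AG(4,q)$ with $F^2$ under which
$\C=\{(\xi,\xi^2):\xi\in F\}$.
\end{theorem}

\begin{proof}
Let $x,y,z$ and $x',y',z'$ be given by Lemma~\ref{project} for two different
pairs. The functions $x,y,x',y'$ are all constant in the directions of the two
distinct vertices. Affine functions with this property form a vector space of
dimension $3$, and $1,x,y$ are linearly independent, so
\[
x'=a_0+a_1x+a_2y,\qquad y'=b_0+b_1x+b_2y .
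\]
Here $a_1,a_2,b_1,b_2$ are non-zero by Lemma~\ref{project}(3), because the four
parallel classes involved are distinct. Expand the equation $z'=x'y'$, which
holds on $\C$, and replace $xy$ by $z$. This gives an affine function $w$ with
\[
w=x^2+\varepsilon y^2\ \text{ on }\C,\qquad\text{where }
\varepsilon=a_2b_2/(a_1b_1)\ne0 .
\]
The functions $1,x,y,xy,x^2+\varepsilon y^2$ are linearly independent on
$\GF(q)^2$. Hence $x,y,z,w$ are coordinates for $\AG(4,q)$, and
\[
\C=\{(x,\,y,\,xy,\,x^2+\varepsilon y^2):x,y\in\GF(q)\}.
\]

Suppose that $\varepsilon=k^2$ with $k\in\GF(q)$. Then $w+2kz=(x+ky)^2$ on $\C$.
So the $3$-space $w+2kz=x+ky$ contains the two parallel $\C$-planes that
correspond to the lines $x+ky=0$ and $x+ky=1$. This is a contradiction, since
parallel planes are not neighbours. Thus $\varepsilon=\omega^2$ with
$\omega\in F\setminus\GF(q)$. In the coordinates $\xi=x+\omega y$ and
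$\eta=w+2\omega z$, the set $\C$ has equation $\eta=\xi^2$.
\end{proof}

\subsection{$\C$ is the affine part of a conic}

From now on we use the coordinates of Theorem~\ref{normal}. The points and lines
of $\si$ are the $\GF(q)$-subspaces of $F^2$ of dimensions $1$ and $2$, and the
affine planes through a line of $\si$ are its cosets. Let $\S$ be the standard
regular spread, with lines
\[
\ti=\{(0,\eta):\eta\in F\}\qquad\text{and}\qquad
t_m=\{(\xi,m\xi):\xi\in F\},\quad m\in F.
\]
The cosets of these subspaces are the usual lines of $\AG(2,q^2)$, and in that
plane $\C$ is the parabola $\eta=\xi^2$. So we have:

\begin{corollary}\label{conic}
In $\P(\S)\cong\PG(2,q^2)$, the set $\C$ together with the point $\ti$ of $\li$
is a non-degenerate conic. In particular, $\C$ is a $q^2$-arc.
\end{corollary}

\subsection{No other spread gives an arc}

We deal first with lines skew to $\ti$, using power sums as in Hermite's
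criterion for permutation polynomials \cite[Theorem 7.4]{LN}. Recall that
$\sum_{d\in F^*}d^{\,j}=0$ whenever the integer $j$ is not a multiple of $q^2-1$.

\begin{lemma}\label{skew}
Let $\ell$ be a line of $\si$ skew to $\ti$. If no affine plane through $\ell$
contains three $\C$-points, then $\ell\in\S$.
\end{lemma}

\begin{proof}
The subspace $\ell$ is the graph of a $\GF(q)$-linear map of $F$, say
$\xi\mapsto a\xi+b\xi^q$, and we must show that $b=0$. For $d\in F^*$, the
$\C$-points with first coordinates $\xi$ and $\xi+d$ lie in the same coset of
$\ell$ exactly when $2\xi d+d^2=ad+bd^q$, that is, when
\[
2\xi=a+\psi(d),\qquad\text{where }\psi(d)=bd^{\,q-1}-d.
\]
If $\psi(d)=\psi(d')$ with $d\ne d'$, then solving for $\xi$ puts three
$\C$-points in one coset. So $\psi$ is injective on $F^*$, and omits just one
value of $F$. The values $\psi(d)$ sum to zero, as do the elements of $F$, so the
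omitted value is $0$. Thus $\psi$ permutes $F^*$, and summing over $d\in F^*$
gives
\[
0=\sum d^{\,q+1}=\sum\psi(d)^{q+1}
=\sum\left(b^{q+1}-bd^{\,2q-1}-b^qd^{\,2-q}+d^{\,q+1}\right)=-b^{q+1}.
\qedhere
\]
\end{proof}

\begin{theorem}\label{unique}
If $\S'$ is a spread of $\si$ and $\C$ is an arc of $\P(\S')$, then $\S'=\S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{skew}, the lines of $\S'$ skew to $\ti$ belong to $\S$. So we are
done if $\ti\in\S'$. Suppose not. Then $q+1$ lines of $\S'$ meet $\ti$, and the
other $q^2-q$ lie in $\S$, so $\R=\S\setminus\S'$ has $q+1$ members. A line of
$\S'$ that meets $\ti$ meets $q+1$ lines of $\S$, none of which is in $\S'$.
Hence it meets every line of $\R$.

Choose distinct $t_m,t_n\in\R$ with $m,n\in F$, and put $k=m-n$. Let $\ell$ be
the line of $\S'$ through the point $\langle(0,k^2)\rangle$ of $\ti$. Then $\ell$
is the unique line through this point that meets both $t_m$ and $t_n$. Since
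$(k,mk)-(k,nk)=(0,k^2)$, we have $\ell=\langle(k,mk),(0,k^2)\rangle$. Now put
$\xi=m/2$. For every $\lambda\in\GF(q)$,
\[
\bigl(\xi+\lambda k,\,(\xi+\lambda k)^2\bigr)
=(\xi,\xi^2)+\lambda(k,mk)+\lambda^2(0,k^2).
\]
So a coset of $\ell$, which is a line of $\P(\S')$, contains $q$ points of $\C$,
a contradiction.
\end{proof}

Corollary~\ref{conic} and Theorem~\ref{unique} together prove
Theorem~\ref{main}.

\section{Conclusion}

We have shown that for every odd $q\ge5$, conditions (A1), (A2) and (A3) force
$\C$ to be the graph of the squaring map on $\GF(q^2)$, and that the
Barwick-Jackson characterisation follows from this. No assumption is needed on
planes other than the $\C$-planes. Our argument does not settle the case $q=3$,
where the count in Lemma~\ref{solid} gives no contradiction. It would be
interesting to know whether Theorem~\ref{main} holds in that case.

\begin{thebibliography}{99}

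\bibitem{andre} J.~Andr\'e. \"Uber nicht-Desarguessche Ebenen mit transitiver
Translationsgruppe. {\em Math. Z.}, 60 (1954) 156--186.

\bibitem{BJ} S.G.~Barwick and W.-A.~Jackson. Characterising pointsets in
$\PG(4,q)$ that correspond to conics. {\em Des. Codes Cryptogr.}, 80 (2016)
317--332. Numbering follows arXiv:1308.4484.

\bibitem{BJeven} S.G.~Barwick and W.-A.~Jackson. A characterisation of
translation ovals in finite even order planes. arXiv:1305.6673.

\bibitem{BKNS} A.~Blokhuis, I.~Kov\'acs, G.P.~Nagy and T.~Sz\H{o}nyi. Inherited
conics in Hall planes. arXiv:1805.09984.

\bibitem{bose} R.C.~Bose. Mathematical theory of the symmetrical factorial
design. {\em Sankhy\=a}, 8 (1947) 107--166.

\bibitem{bb64} R.H.~Bruck and R.C.~Bose. The construction of translation planes
from projective spaces. {\em J. Algebra}, 1 (1964) 85--102.

\bibitem{bb66} R.H.~Bruck and R.C.~Bose. Linear representations of projective
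planes in projective spaces. {\em J. Algebra}, 4 (1966) 117--172.

\bibitem{DV} J.~D'haeseleer and G.~Van de Voorde. Translation hyperovals and
$\mathbb F_2$-linear sets of pseudoregulus type. arXiv:1906.04537.

\bibitem{hirs} J.W.P.~Hirschfeld. {\em Finite Projective Spaces of Three
Dimensions}. Oxford University Press, 1985.

\bibitem{korch} G.~Korchm\'aros. Inherited arcs in finite affine planes.
{\em J. Combin. Theory Ser. A}, 42 (1986) 140--143.

\bibitem{LN} R.~Lidl and H.~Niederreiter. {\em Finite Fields}, second edition.
Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
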